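\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathscr M}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\CL}{{C\!L^{m,p}(u,v)}}
\newcommand{\CLj}{{C\!L^{1,p}(u,v)}}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\left(}
\newcommand{\rt}{\right)}

\begin{document}

\title{A short proof of the embedding theorem for Copson-Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\v{r}epela determined, up to equivalence and for all $m,p,q\in(0,\infty)$, the optimal constant in the inequality
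\[
 \lt\int_0^\infty w(t)(f^*(t))^q\dd t\rt^{\frac1q}\le C\lt\int_0^\infty v(t)\lt\int_t^\infty u(s)(f^*(s))^m\dd s\rt^{\frac pm}\dd t\rt^{\frac1p}.
\]
We give a short, self-contained proof of this theorem, with the same hypotheses and the same integral conditions. The half-line is cut at successive medians of a family of probability measures. A single kernel estimate for this partition both discretizes the right-hand side and turns the resulting discrete conditions back into integrals. Sufficiency and necessity are each proved once for all exponents. The description of the associate space of the Copson-Lorentz space follows.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the notation, and then discuss the problem and earlier work on it.

We write $\M$ for the set of measurable functions $f:\R^n\to\R$ and $f^*$ for the right-continuous nonincreasing rearrangement of $f$, and we put $f^{**}(t):=\frac1t\int_0^tf^*$. \emph{Weights} are measurable functions from $(0,\infty)$ to $[0,\infty]$. To weights $u,v,w$ we attach
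\[
 U(t,y):=\int_t^yu(s)\dd s,\qquad V(y):=\int_0^yv(s)\dd s,\qquad W(y):=\int_0^yw(s)\dd s,
\]
where $y=\infty$ is allowed and $U(t,y):=0$ for $y\le t$. The constants hidden in $\lesssim$ and $\approx$ depend only on the exponents involved. For $q\ne1$ we put $q':=\frac q{q-1}$. The conventions $\frac1\infty=0$, $0\cdot\infty=0$ and $0^0=1$ apply everywhere.

For $m,p,q\in(0,\infty)$, \emph{the Lorentz space} $\Lambda^q(w)$ and \emph{the Copson-Lorentz space} $\CL$ consist of those $f\in\M$ for which, respectively,
\[
 \|f\|_{\Lambda^q(w)}:=\lt\int_0^\infty w\,(f^*)^q\rt^{\frac1q}
 \quad\text{and}\quad
 \|f\|_{\CL}:=\lt\int_0^\infty v(t)\lt\int_t^\infty u\,(f^*)^m\rt^{\frac pm}\dd t\rt^{\frac1p}
\]
is finite. \emph{The optimal constant} of the embedding $\CL\hra\Lambda^q(w)$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{main}
 \|f\|_{\Lambda^q(w)}\le C\|f\|_{\CL}\qquad\text{for all } f\in\CL.
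\end{equation}
The embedding holds if $C<\infty$.

The analogous question for $\Gamma$ spaces, whose inner integral runs over $(0,t)$, was answered in discrete terms in \cite{GHS}. Gogatishvili and Pick \cite{GP} obtained integral conditions by ``anti-discretization'', and their method was extended in \cite{KMT,GMPTU}. For the duals of $\Gamma$ spaces, Sinnamon \cite{Si} gave a simpler argument based on quasiconcave functions.

Inequality \eqref{main} was characterized for all exponents by K\v{r}epela \cite[Theorem 4.1 and Corollary 4.2]{K}. His proof uses a partition of $(0,\infty)$ into intervals of two types and a three-term estimate of the fundamental function. Weighted Hardy inequalities and functions saturating them are applied on each interval. Most of the work then goes into anti-discretization, which is done separately for each range of exponents and for each direction. The same partition is used in \cite{KP} for inequalities with an iterated operator on the left-hand side. A simpler discretization for inequalities of that kind appears in \cite{GU}. For \eqref{main}, where the Copson-Lorentz functional must also be bounded from below, we know of no earlier proof other than that of \cite{K}.

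\medskip

This paper gives a short proof of K\v{r}epela's theorem. It is still a discretization, and it rests on three observations.

First, the functions $t\mapsto v(t)U^{p/m}(t,y)$ can be normalized to probability densities, and their distribution functions are submultiplicative. Cutting at successive medians therefore gives geometric decay, with no need for two types of intervals.

Second, the Copson-Lorentz functional and the integrals which characterize \eqref{main} for $q<p$ are mixed $L^p(L^\beta)$ norms of the same kernel. They differ only in $\beta$ and in the inner measure. Hence one statement, Theorem \ref{block}, performs both discretization and anti-discretization.

Third, once $\beta$ is allowed to vary, only the upper estimate in that statement needs work. For $\beta=p$ the statement is an identity, so the lower estimate follows from H\"older's inequality.

The conditions, the admissibility assumption and the reduction to $m=1$ are those of \cite{K}. The case $\beta=1$ of Theorem \ref{block} is the counterpart, for our partition, of \cite[Theorem 3.8]{K}. Similar block formulas for the kernel of $\Gamma$ spaces are in \cite{GP} and \cite[Lemmas 3.3 and 3.4]{KMT}; see \cite{GE} for block norms in general. Inequality \eqref{tp} below is total positivity of order two \cite{Ka}. The passage from upper to lower estimates is borrowed from the classical proof of Khintchine's inequality \cite[Chapter V]{Z}. No result of these works is used in the proofs.

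Section 2 contains three elementary facts about sequences. The partition and the kernel estimate are in Section 3, and the embedding theorem is proved in Section 4. Section 5 records the resulting formulas for the associate space.

\section{Preliminaries}

In this section, sequences are nonnegative and are extended by zero outside their index sets. Suppose that an interval of integers is split into nonempty intervals $B_k$, numbered consecutively from left to right. For $p,\beta\in(0,\infty]$ put
\[
 \|a\|_{p,\beta}:=\big\|\{\|a\|_{\ell^\beta(B_k)}\}_k\big\|_{\ell^p}.
\]

\begin{prop}[H\"older inequality]\label{holder}
Let $p,q\in(0,\infty)$, and define $r,\alpha\in(0,\infty]$ by
\begin{equation}\label{exp}
 \frac1r:=\max\Big\{\frac1q-\frac1p,\,0\Big\},\qquad \frac1\alpha:=\max\Big\{\frac1q-1,\,0\Big\}.
\end{equation}
Let $b_j\in[0,\infty]$. The least $M$ such that $\|ab\|_{\ell^q}\le M\|a\|_{p,1}$ for all sequences $a$, or equivalently for all finitely supported ones, is $M=\|b\|_{r,\alpha}$.
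\end{prop}

\begin{proof}
By H\"older's inequality and its converse, multiplication by a sequence $d$ has norm $\|d\|_{\ell^r}$ as a map $\ell^p\to\ell^q$, and norm $\|d\|_{\ell^\alpha}$ as a map $\ell^1\to\ell^q$. Apply the second fact within each $B_k$ and the first in the variable $k$.
\end{proof}

\begin{prop}\label{geom}
If $\beta\in(0,\infty]$ and $\gamma,\eps\in(0,\infty)$, then $\|\{c_n\}_{n\ge0}\|_{\ell^\beta}\lesssim\|\{2^{\eps n}c_n\}_{n\ge0}\|_{\ell^\gamma}$.
\end{prop}

\begin{proof}
Each $c_n$ is at most $2^{-\eps n}$ times the right-hand side.
\end{proof}

\begin{prop}\label{shift}
Let $p,\eps\in(0,\infty)$ and $(Ta)_j:=\sum_{n\ge0}2^{-\eps n}a_{j+n}$. Then $\|Ta\|_{p,1}\lesssim\|a\|_{p,1}$.
\end{prop}

\begin{proof}
Put $b_k:=\sum_{j\in B_k}a_j$. As the intervals are nonempty, $\sum_{j\in B_k}a_{j+n}\le b_k+\dots+b_{k+n}$. Hence, by Proposition \ref{geom},
\[
 \sum_{j\in B_k}(Ta)_j\lesssim\sum_{i\ge0}2^{-\eps i}b_{k+i}\lesssim\Big(\sum_{i\ge0}2^{-\eps pi/2}\,b_{k+i}^p\Big)^{\frac1p}.
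\]
Take $p$-th powers and sum over $k$.
\end{proof}

\section{Discretization of the Copson-Lorentz kernel}

\begin{df}\label{adm}
For $m,p\in(0,\infty)$ and weights $u,v$, put
\[
 \Phi(y):=\int_0^yv(t)U^{\frac pm}(t,y)\dd t,\qquad \fii:=\Phi^{\frac1p},\qquad
 \psi(y):=u(y)\int_0^yv(t)U^{\frac pm-1}(t,y)\dd t.
\]
We call $\fii$ \emph{the fundamental function}. The pair $(u,v)$ is \emph{admissible with respect to} $(m,p)$ if $0<\Phi(y)<\infty$ for every $y\in(0,\infty)$.
\end{df}

For the rest of this section, $m=1$ and $(u,v)$ is admissible with respect to $(1,p)$. Let
\[
 I:=\{y\in(0,\infty];\ \Phi(y)<\infty\},
\]
so that $I$ is either $(0,\infty)$ or $(0,\infty]$.

\begin{rem}\label{reg}
For $t>0$ and $y\in I$ we have $V(t)>0$ and $V(t)U^p(t,y)\le\Phi(y)$, so $U(t,y)$ is finite. Thus $U^p(t,y)=p\int_t^yU^{p-1}(t,s)u(s)\dd s$ for $t<y$, and Tonelli's theorem gives $\Phi(y)=p\int_0^y\psi$. In particular, $\Phi$ is nondecreasing and continuous on $I$, and $\Phi(0+)=0$.
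\end{rem}

\begin{df}
For $t\in(0,\infty)$, $x\in(0,\infty]$ and $y\in I$, put
\[
 e(t,y):=\frac{U(t,y)}{\fii(y)},\qquad P(x,y):=\int_0^xv(t)e^p(t,y)\dd t.
\]
\end{df}

The function $e(\cdot,y)$ is nonincreasing and vanishes for $t\ge y$. The function $P(\cdot,y)$ is the continuous distribution function of a probability measure on $(0,y)$. By dominated convergence, $P(x,\cdot)$ is continuous on $I$. Since $U(t,y)=U(t,x)+U(x,y)$ for $t\le x\le y$, we have
\begin{equation}\label{Psize}
 \frac{\Phi(x)}{\Phi(y)}\le P(x,y)\approx\frac{\Phi(x)+V(x)U^p(x,y)}{\Phi(y)}\qquad(x\le y).
\end{equation}

\begin{lem}\label{kernel}
Let $a\le b\le y$ be points of $I$ with $a<\infty$. Then
\begin{gather}
 P(a,y)\le P(a,b)P(b,y),\label{sub}\\
 e(t,b)\le e(t,a)+P(a,y)^{-\frac1p}e(t,y)\qquad\text{for all }t>0.\label{ends}
\end{gather}
\end{lem}

\begin{proof}
For $0<s\le t$ we have
\begin{equation}\label{tp}
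 e(s,y)e(t,b)\le e(s,b)e(t,y).
\end{equation}
Indeed, the left-hand side is zero if $t\ge b$, and otherwise
\[
 U(s,b)U(t,y)-U(s,y)U(t,b)=U(s,t)U(b,y)\ge0.
\]
Integrating the $p$-th power of \eqref{tp} against $v(s)\dd s$ over $(0,a)$, we get
\begin{equation}\label{tp2}
 P(a,y)e^p(t,b)\le P(a,b)e^p(t,y)\qquad(t\ge a).
\end{equation}
A second integration, against $v(t)\dd t$ over $(a,b)$, gives
\[
 P(a,y)\big(1-P(a,b)\big)\le P(a,b)\big(P(b,y)-P(a,y)\big),
\]
which is \eqref{sub}. For $t\ge a$, \eqref{ends} follows from \eqref{tp2} because $P\le1$. For $t<a$, we have $e(t,b)\le e(t,a)+e(a,b)$. Now use \eqref{tp2} at the point $a$, together with $e(a,y)\le e(t,y)$.
\end{proof}

\begin{df}
Put $t_0:=1$. For $k=0,-1,\dots$ choose $t_{k-1}\in(0,t_k)$ with $P(t_{k-1},t_k)=\frac12$. For $k=0,1,\dots$ choose $t_{k+1}\in(t_k,\infty)$ with $P(t_k,t_{k+1})=\frac12$; if there is no such point, put $t_{k+1}:=\infty$ and stop. We call $\{t_k\}$ \emph{a median sequence}. Let $\K$ be the set of indices of its finite terms, and put $\Delta_k:=(t_k,t_{k+1}]\cap I$ for $k\in\K$.
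\end{df}

\begin{lem}\label{median}
We have $\Phi(t_{k+1})\ge2\Phi(t_k)$ whenever $t_{k+1}<\infty$, and the intervals $\Delta_k$ form a partition of $I$. Moreover, for $k\in\K$,
\begin{align}
 P(t_k,y)&\ge\tfrac12 &&\text{if } y\in\Delta_k,\label{half}\\
 P(t_{j+1},y)&\le2^{j+1-k} &&\text{if } j\le k \text{ and } t_k\le y\in I.\label{decay}
\end{align}
\end{lem}

\begin{proof}
The first claim follows from \eqref{Psize}. By admissibility, it implies that $t_k\to0$ as $k\to-\infty$. It also implies that, if the construction never stops, then $t_k\to\infty$ and $\infty\notin I$. Hence the $\Delta_k$ cover $I$.

If $t_{k+1}<\infty$, then \eqref{sub} gives $P(t_k,y)\ge P(t_k,t_{k+1})=\frac12$ on $\Delta_k$. If $t_{k+1}=\infty$, the continuous function $P(t_k,\cdot)$ equals $1$ at $t_k$ and omits the value $\frac12$ on $(t_k,\infty)$. This proves \eqref{half}. Finally, \eqref{sub} gives $P(t_i,y)\le\frac12P(t_{i+1},y)$ for $i<k$ and $y\ge t_k$. Together with $P\le1$, this yields \eqref{decay}.
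\end{proof}

The next theorem is the key step.

\begin{thm}\label{block}
Let $\beta\in(0,\infty)$, let $\mu$ be a $\sigma$-finite Borel measure on $I$, and let $h:I\to[0,\infty]$ be a Borel function. Then
\begin{align}
 \int_0^\infty v(t)\lt\int_Ie^\beta(t,y)h(y)\dd\mu(y)\rt^{\frac p\beta}\dd t&\approx\sum_{k\in\K}\lt\int_{\Delta_k}h\dd\mu\rt^{\frac p\beta},\label{blockint}\\
 \int_0^\infty v(t)\sup_{y\in I}e^p(t,y)h(y)\dd t&\approx\sum_{k\in\K}\,\sup_{\Delta_k}h.\label{blocksup}
\end{align}
\end{thm}

\begin{proof}
\emph{Upper estimates.} Put $H_k(t):=\sup_{b\in\Delta_k}e(t,b)$. For $y\in\Delta_k$, \eqref{ends} and \eqref{half} give
\[
 \sup_{t_k<b\le y}e^p(t,b)\lesssim e^p(t,t_k)+e^p(t,y).
\]
Integrate this against $v(t)\dd t$ over $\Delta_j$ and apply \eqref{decay}. Then take $y=t_{k+1}$, or let $y\to\infty$ if $t_{k+1}\notin I$. The result is
\[
 \int_{\Delta_j}vH_k^p\lesssim2^{j-k}\qquad(j\le k).
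\]
For $j>k$, the function $H_k$ vanishes on $\Delta_j$. So, for all $\beta\in(0,\infty]$ and $c_k\ge0$, Proposition \ref{geom} gives
\[
 \int_0^\infty v(t)\big\|\{c_kH_k(t)\}_k\big\|_{\ell^\beta}^p\dd t
 \lesssim\sum_{j}\sum_{k\ge j}2^{\frac{k-j}2}c_k^p\int_{\Delta_j}vH_k^p
 \lesssim\sum_kc_k^p\sum_{j\le k}2^{\frac{j-k}2}\lesssim\sum_kc_k^p.
\]
The choice $c_k^\beta=\int_{\Delta_k}h\dd\mu$ proves ``$\lesssim$'' in \eqref{blockint}. The choice $\beta=\infty$, $c_k^p=\sup_{\Delta_k}h$ proves it in \eqref{blocksup}.

\emph{Lower estimates.} For finitely many $k$, take a number $c_k\in[0,\infty)$ and a probability measure $\nu_k$ on $\Delta_k$. Put $c:=\sum c_k\chi_{\Delta_k}$, $\nu:=\sum\nu_k$ and
\[
 S_\beta:=\int_0^\infty v(t)\,\|c\,e(t,\cdot)\|_{L^\beta(\nu)}^p\dd t,\qquad\beta\in(0,\infty].
\]
Since $\int_0^\infty v(t)e^p(t,y)\dd t=1$ for every $y$, Tonelli's theorem gives $S_p=\sum c_k^p<\infty$. By the upper estimates, $S_\gamma\lesssim S_p$ for every $\gamma$. Given $\beta\ne p$, let $\gamma:=2p$ if $\beta<p$ and $\gamma:=\frac p2$ if $\beta>p$. Then $\frac1p=\frac\theta\beta+\frac{1-\theta}\gamma$ for some $\theta\in(0,1)$. H\"older's inequality, first in $y$ and then in $t$, gives
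\[
 S_p\le S_\beta^\theta S_\gamma^{1-\theta}\lesssim S_\beta^\theta S_p^{1-\theta}.
\]
Therefore $\sum c_k^p\lesssim S_\beta$ for every $\beta\in(0,\infty]$.

In \eqref{blockint} we may assume, by monotone convergence, that the measure $h\dd\mu$ is finite and carried by finitely many $\Delta_k$. Its nonzero restrictions to the $\Delta_k$ have the form $c_k^\beta\nu_k$, and ``$\gtrsim$'' follows. For \eqref{blocksup} we may assume that $h$ is finite. Take $\beta=\infty$, $\nu_k=\delta_{y_k}$ and $c_k^p=h(y_k)$, and pass to the supremum over all finite choices of points $y_k\in\Delta_k$.
\end{proof}

\section{Embeddings $C\!L\hra\Lambda$}

We begin with $m=1$. The following is \cite[Theorem 4.1]{K}, with the same quantities $A_1,\dots,A_6$.

\begin{thm}\label{emb}
Let $m=1$ and $p,q\in(0,\infty)$. Suppose that $(u,v)$ is admissible with respect to $(1,p)$ and that $w$ is a weight. Let $C\in[0,\infty]$ be the optimal constant in \eqref{main}. For $q<p$ put $r:=\frac{pq}{p-q}$.

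{\rm(i)} If $q\ge1$ and $p\le q$, then $C\approx A_1$, where
\[
 A_1:=\sup_{t\in(0,\infty)}W^{\frac1q}(t)\Phi^{-\frac1p}(t).
\]

{\rm(ii)} If $1\le q<p$, then $C\approx A_2$, where
\[
 A_2:=\lt\int_0^\infty v(t)\sup_{y\in(t,\infty)}\frac{U^p(t,y)W^{\frac rq}(y)}{\Phi^{\frac rq}(y)}\dd t\rt^{\frac1r}.
\]

{\rm(iii)} If $p\le q<1$, then $C\approx A_3+A_4+A_5$, where
\begin{align*}
 A_3&:=\sup_{t\in(0,\infty)}\lt V(t)\int_t^\infty\frac{W^{1-q'}(y)U^p(t,y)\psi(y)}{\Phi^{2-\frac{q'}p}(y)}\dd y\rt^{-\frac1{q'}},\\
 A_4&:=\sup_{t\in(0,\infty)}\lt\Phi(t)\int_t^\infty\frac{W^{1-q'}(y)\psi(y)}{\Phi^{2-\frac{q'}p}(y)}\dd y\rt^{-\frac1{q'}},\\
 A_5&:=W^{\frac1q}(\infty)\Phi^{-\frac1p}(\infty).
\end{align*}

{\rm(iv)} If $q<1$ and $q<p$, then $C\approx A_5+A_6$, where
\[
 A_6:=\lt\int_0^\infty v(t)\lt\int_t^\infty\frac{W^{1-q'}(y)U^{\frac{p-q}{1-q}}(t,y)\psi(y)}{\Phi^{2-q'}(y)}\dd y\rt^{-\frac r{q'}}\dd t\rt^{\frac1r}.
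\]
In particular, $\CLj\hra\Lambda^q(w)$ if and only if the relevant quantities are finite.
\end{thm}

\begin{proof}
Cut the intervals $\Delta_k$ into consecutively numbered pieces $J_j=(x_{j-1},x_j]\subset I$ such that
\begin{equation}\label{cells}
 \Phi(x_j)\le4\Phi(x_{j-1})\ \text{ for all }j,\qquad \Phi(x_j)\ge2\Phi(x_{j-1})\ \text{ if }x_j<\infty.
\end{equation}
For a bounded $\Delta_k$ this is possible by Lemma \ref{median}, since $\Phi$ is continuous and every number in $[2,\infty)$ is a positive integer power of a number in $[2,4]$. In an unbounded $\Delta_k$, choose successive finite points at which $\Phi$ doubles. If this process stops, then $\infty\in I$ and we take $\infty$ as the last point. By \eqref{cells},
\begin{equation}\label{growth}
 \fii\approx\fii(x_j)\ \text{ on }[x_{j-1},x_j],\qquad \fii(x_j)\lesssim2^{-\frac np}\fii(x_{j+n})\ \text{ for }n\ge0.
\end{equation}
We use Section 2 with $B_k:=\{j;\ J_j\subset\Delta_k\}$ and $\eps:=\frac1{2p}$. With $r,\alpha$ as in \eqref{exp}, put
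\[
 \omega:=W^{\frac1q}/\fii\ \text{ on }I,\qquad\omega_j:=\omega(x_j),\qquad M:=\|\{\omega_j\}\|_{r,\alpha}.
\]
We show that $C\approx M$ for all $p$ and $q$, and then evaluate $M$.

Suppose that $f^*$ is finite and that
\begin{equation}\label{rep}
 f^*(t)=\mu\big(I\cap(t,\infty]\big),\qquad t\in(0,\infty),
\end{equation}
for a Borel measure $\mu$ on $I$. Every $f\in\CLj$ has this form. Indeed, $f^*(t)\fii(t)\le\|f\|_{\CLj}$, so $f^*$ is finite, and it tends to zero at infinity unless $\infty\in I$. By Tonelli's theorem, $\int_t^\infty uf^*=\int_Ie(t,y)\fii(y)\dd\mu(y)$. So \eqref{blockint} with $\beta=1$ gives
\begin{equation}\label{norm}
 \|f\|_{\CLj}\approx\|b\|_{p,1},\qquad\text{where } b_j:=\int_{J_j}\fii\dd\mu.
\end{equation}

\emph{Sufficiency.} Let $f\in\CLj$. For finite $t\in J_j$, \eqref{growth} gives
\[
 \fii(x_j)f^*(t)\le\fii(x_j)\sum_{n\ge0}\mu(J_{j+n})\lesssim\sum_{n\ge0}2^{-\frac np}b_{j+n}\le(Tb)_j.
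\]
Since $\int_{J_j}w\le W(x_j)$, Propositions \ref{holder} and \ref{shift} and \eqref{norm} yield
\[
 \|f\|_{\Lambda^q(w)}\lesssim\|\{\omega_j(Tb)_j\}\|_{\ell^q}\le M\|Tb\|_{p,1}\lesssim M\|f\|_{\CLj}.
\]
Thus $C\lesssim M$.

\emph{Necessity.} Given a finitely supported sequence of numbers $a_j\in[0,\infty)$, take a radial $f\in\M$ with
\[
 (f^*)^q=\sum_j\frac{a_j^q}{\fii^q(x_j)}\,\chi_{(0,x_j)}.
\]
Then \eqref{rep} holds with a measure $\mu$ carried by the points $x_j$. By \eqref{growth} and Proposition \ref{geom},
\[
 b_j\le\fii(x_j)f^*(x_{j-1})\lesssim\Big(\sum_{n\ge0}2^{-\frac{nq}p}a_{j+n}^q\Big)^{\frac1q}\lesssim(Ta)_j.
\]
Hence \eqref{norm} and Proposition \ref{shift} give
\[
 \|\{\omega_ja_j\}\|_{\ell^q}=\|f\|_{\Lambda^q(w)}\le C\|f\|_{\CLj}\lesssim C\|a\|_{p,1}.
\]
Thus $M\lesssim C$ by Proposition \ref{holder}.

\emph{Evaluation of $M$.} Since $W$ is nondecreasing, \eqref{growth} implies
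\begin{equation}\label{omega}
 \omega_{j-1}\lesssim\omega(y)\lesssim\omega_j\qquad(y\in J_j).
\end{equation}
Let $q\ge1$. Then $\alpha=\infty$, and $\sup_{j\in B_k}\omega_j\approx\sup_{\Delta_k}\omega$. If $\infty\in I$, this point may be omitted from the suprema over $I$ below, because the values there are the limits as $y\to\infty$.

(i) Here $r=\infty$, so $M\approx\sup_I\omega=A_1$.

(ii) Since $1+\frac rp=\frac rq$, \eqref{blocksup} gives
\[
 M^r\approx\sum_{k\in\K}\sup_{\Delta_k}\omega^r\approx\int_0^\infty v(t)\sup_{y\in I}e^p(t,y)\omega^r(y)\dd t=A_2^r.
\]

Now let $q<1$, so that $\alpha=-q'$. Consider the measure
\[
 \mathrm d\lambda:=\omega^\alpha\,\frac\psi\Phi\dd y=W^{1-q'}\Phi^{\frac{q'}p-1}\psi\dd y,
\]
with no mass at infinity. By Remark \ref{reg}, $p\int_{J_j}\psi/\Phi=\log\big(\Phi(x_j)/\Phi(x_{j-1})\big)$. So \eqref{cells} and \eqref{omega} give
\[
 \lambda(J_j)\lesssim\omega_j^\alpha\ \text{ for all }j,\qquad \omega_j^\alpha\lesssim\lambda(J_{j+1})\ \text{ if }x_{j+1}<\infty.
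\]
If $\infty\notin I$, the second estimate covers every $j$, and $A_5=0$. If $\infty\in I$, it misses only the last two indices. For these, $\omega_j\lesssim\omega(\infty)=A_5$, with equality for the last one. Since $J_{j+1}\subset\Delta_k\cup\Delta_{k+1}$ for $j\in B_k$, in both situations
\begin{equation}\label{MD}
 M\approx D+A_5,\qquad\text{where } D:=\big\|\{\lambda(\Delta_k)^{\frac1\alpha}\}_{k\in\K}\big\|_{\ell^r}.
\end{equation}

(iii) Here $D^\alpha=\sup_k\lambda(\Delta_k)$, while \eqref{Psize} gives
\[
 A_3^\alpha+A_4^\alpha\approx\sup_{t\in(0,\infty)}\int_t^\infty P(t,y)\dd\lambda(y).
\]
For $t=t_k$ the integral is at least $\frac12\lambda(\Delta_k)$, by \eqref{half}. For $t\in\Delta_j$ it is at most $\sum_{k\ge j}2^{j+1-k}\lambda(\Delta_k)\le4D^\alpha$, by \eqref{decay}. Hence $D\approx A_3+A_4$.

(iv) Put $\beta:=\frac{p-q}{1-q}$. Then $\frac p\beta=\frac r\alpha$ and $\frac{\beta-q'}p=1-q'$, so \eqref{blockint} gives
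\[
 A_6^r=\int_0^\infty v(t)\lt\int_Ie^\beta(t,y)\dd\lambda(y)\rt^{\frac p\beta}\dd t\approx\sum_{k\in\K}\lambda(\Delta_k)^{\frac r\alpha}=D^r.
\]
In view of \eqref{MD}, all four cases are proved.
\end{proof}

Rescaling gives the result for every $m$, which is \cite[Corollary 4.2]{K}.

\begin{cor}\label{general}
Let $m,p,q\in(0,\infty)$. Suppose that $(u,v)$ is admissible with respect to $(m,p)$ and that $w$ is a weight. Let $\Phi,\psi$ be as in Definition \ref{adm}, and let $C$ be the optimal constant in \eqref{main}.

{\rm(i)} If $m\le q$ and $p\le q$, then $C\approx\sup_{t>0}W^{\frac1q}(t)\Phi^{-\frac1p}(t)$.

{\rm(ii)} If $m\le q<p$, then
\[
 C\approx\lt\int_0^\infty v(t)\sup_{y\in(t,\infty)}U^{\frac pm}(t,y)\lt\frac{W(y)}{\Phi(y)}\rt^{\frac p{p-q}}\dd t\rt^{\frac{p-q}{pq}}.
\]

{\rm(iii)} If $p\le q<m$, then
\[
 C\approx W^{\frac1q}(\infty)\Phi^{-\frac1p}(\infty)+\sup_{t>0}\lt\int_t^\infty\frac{\big(V(t)U^{\frac pm}(t,y)+\Phi(t)\big)W^{\frac m{m-q}}(y)\psi(y)}{\Phi^{2+\frac{mq}{p(m-q)}}(y)}\dd y\rt^{\frac{m-q}{mq}}.
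\]

{\rm(iv)} If $q<m$ and $q<p$, then
\[
 C\approx W^{\frac1q}(\infty)\Phi^{-\frac1p}(\infty)+\lt\int_0^\infty v(t)\lt\int_t^\infty\frac{W^{\frac m{m-q}}(y)U^{\frac{p-q}{m-q}}(t,y)\psi(y)}{\Phi^{1+\frac m{m-q}}(y)}\dd y\rt^{\frac{p(m-q)}{m(p-q)}}\dd t\rt^{\frac{p-q}{pq}}.
\]
\end{cor}

\begin{proof}
Since $(|f|^m)^*=(f^*)^m$, the number $C^m$ is the optimal constant of $C\!L^{1,p/m}(u,v)\hra\Lambda^{q/m}(w)$. The functions $\Phi$ and $\psi$ are the same for $(m,p)$ as for $(1,\frac pm)$. Apply Theorem \ref{emb} with $\frac pm,\frac qm$ in place of $p,q$, and take $m$-th roots.
\end{proof}

\section{Associate space to $C\!L$}

For $g\in\M$, put
\[
 \|g\|_{(\CL)'}:=\sup\left\{\int_0^\infty f^*(t)g^*(t)\dd t;\ \|f\|_{\CL}\le1\right\}.
\]
By homogeneity, this is the constant $C$ of Corollary \ref{general} for $q=1$ and $w=g^*$. In that case $W(t)=tg^{**}(t)$ and $W(\infty)=\|g\|_{L^1}$, and we recover \cite[Theorem 5.1]{K}.

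\begin{thm}
Let $m,p\in(0,\infty)$ and $g\in\M$. Suppose that $(u,v)$ is admissible with respect to $(m,p)$, and let $\Phi,\psi$ be as in Definition \ref{adm}.

{\rm(i)} If $m\le1$ and $p\le1$, then $\|g\|_{(\CL)'}\approx\sup_{t>0}tg^{**}(t)\Phi^{-\frac1p}(t)$.

{\rm(ii)} If $m\le1<p$, then
\[
 \|g\|_{(\CL)'}\approx\lt\int_0^\infty v(t)\sup_{y\in(t,\infty)}U^{\frac pm}(t,y)\lt\frac{yg^{**}(y)}{\Phi(y)}\rt^{p'}\dd t\rt^{\frac1{p'}}.
\]

{\rm(iii)} If $p\le1<m$, then $\|g\|_{(\CL)'}$ is equivalent to
\[
 \|g\|_{L^1}\Phi^{-\frac1p}(\infty)+\sup_{t>0}\lt\int_t^\infty\frac{\big(V(t)U^{\frac pm}(t,y)+\Phi(t)\big)(yg^{**}(y))^{m'}\psi(y)}{\Phi^{2+\frac{m'}p}(y)}\dd y\rt^{\frac1{m'}}.
\]

{\rm(iv)} If $m>1$ and $p>1$, then $\|g\|_{(\CL)'}$ is equivalent to
\[
 \|g\|_{L^1}\Phi^{-\frac1p}(\infty)+\lt\int_0^\infty v(t)\lt\int_t^\infty\frac{(yg^{**}(y))^{m'}U^{\frac{p-1}{m-1}}(t,y)\psi(y)}{\Phi^{1+m'}(y)}\dd y\rt^{\frac{p'}{m'}}\dd t\rt^{\frac1{p'}}.
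\]
\end{thm}

\end{document}
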